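# Compactness of Quantum Channel Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two quantum channels with the same input are equivalent if each one can be obtained from the other by processing the output. We study the space of equivalence classes with a fixed input dimension and an arbitrary finite output dimension. We show that it is totally bounded for a metric that compares mutual informations with arbitrary reference systems. As a result, for every $\epsilon>0$, finitely many channels reproduce the mutual information of every channel to within $\epsilon$ per use, on all entangled inputs and at all blocklengths. This holds even though the output cannot be compressed. We deduce that the regularized formulas for the classical, quantum and private capacities converge uniformly in the output dimension. We also construct a quantum analogue of the Blackwell measure, and we prove that its weak-$*$ topology, the information topology and the noisiness topology are the same. This topology is natural and extends the classical one. Finally, we determine all the natural topologies on DMC spaces.

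## I. Introduction

A topology on a set of channels tells us when one channel can stand in for another. For discrete memoryless channels (DMCs) with a fixed input alphabet, an equivalence class is described by its Blackwell measure, which is the law of the posterior distribution of the input. Nasser [1] showed that the weak-$*$ topology of these measures is induced by a *noisiness metric*, which compares guessing probabilities. The completion is compact, so finitely many channels approximate all the others, whatever their output alphabets. Approximations of this kind are used to construct polar codes [2]. One motivation of [1] was to extend this topology to quantum channels, where posterior probabilities are not available.

There are several reasons to doubt that compactness survives. Classical approximations merge output symbols, whereas quantum outputs cannot be compressed (Proposition 1). Dimension bounds for auxiliary quantum systems are a long-standing problem [3], and exact bounds were recently shown to fail [4], [5]. Moreover, the capacities of a quantum channel are limits over many uses, and no fixed number of uses suffices for all channels [6], [7]. Continuity in the diamond norm [8], [9] makes these limits uniform when the input and output dimensions are both fixed, but that argument needs a compact set of channels.

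In this paper, we show that fixing the input dimension is enough. Our main results are the following.

- For every input dimension and every $\epsilon>0$, there is a finite list of channels that approximates every channel to within $\epsilon$ per use, in all multi-letter mutual informations simultaneously (Theorem 1).
- The number of uses needed to evaluate the classical, quantum or private capacity to within $\epsilon$ is bounded in terms of $\epsilon$ and the input dimension alone (Theorem 2).
- Mutual informations, guessing probabilities and a quantum version of the Blackwell measure all define the same topology (Theorem 3).

The main tool is a series for the relative entropy in which the reference system and the channel appear as separate, uniformly bounded factors.

Several earlier ideas are close to ours. Guţă and Jenčová [10] defined weak convergence of quantum experiments through moments of Connes cocycles, and our correlators are a variant of those moments. De la Salle [11] recovered joint distributions from matrix-valued norms in the tracial setting, and we adapt his use of a cyclic matrix. Junge's Fubini theorem [12] is a counterpart, for noncommutative $L_p$ norms, of our uniformity in the reference system. The telescoping in Lemma 3 follows Leung and Smith [8].

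Section II contains the preliminaries. In Section III, we introduce the Blackwell correlators. The information metric is studied in Section IV, and it is applied to capacities in Section V. The noisiness topology is studied in Section VI. In Section VII, we answer the questions of [1] about natural topologies on DMC spaces.

## II. Preliminaries

### A. Notations

All systems are finite-dimensional and all logarithms are natural. We fix an input system $A$ of dimension $a$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_1$ for the trace norm, and
$$D(\rho\|S)=\operatorname{Tr}\rho(\log\rho-\log S),$$
even if $\rho$ is not normalized.

Let $\mathcal N:A\to B$ and $\mathcal N':A\to B'$ be channels. For a state $\omega_{RA}$, we write $\omega_{RB}=(\mathrm{id}\otimes\mathcal N)(\omega_{RA})$, and $I(R;B)$ is the mutual information of this state. The same notation is used for $B'$ and for $n$ uses.

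We say that $\mathcal N'$ is *degraded* from $\mathcal N$ if $\mathcal N'=\Phi\circ\mathcal N$ for some channel $\Phi$. Two channels that are degraded from each other are *equivalent*.

An *ensemble* $\mathcal E=(\omega^u_{RA})_{1\le u\le m}$ is a family of positive operators of total trace one. Its guessing probability is
$$P_c(\mathcal E,\mathcal N)=\max_{(M_u)}\sum_u\operatorname{Tr}M_u\omega^u_{RB},$$
where the maximum is over POVMs on $RB$.

### B. Known results

*The randomization criterion* [13], [14]. If $P_c(\mathcal E,\mathcal N')\le P_c(\mathcal E,\mathcal N)$ for every $R$ and every ensemble on $RA$, then $\mathcal N'$ is degraded from $\mathcal N$.

*Frenkel's formula* [15], in the form of [16]. For two states $\rho$ and $\rho'$,
$$D(\rho\|\rho')=\int_1^\infty\Big(\frac1\gamma\operatorname{Tr}(\rho-\gamma\rho')_++\frac1{\gamma^2}\operatorname{Tr}(\rho'-\gamma\rho)_+\Big)d\gamma.\tag{1}$$

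*The coding theorems* [17]. For a state $\omega$ on $A^n$ with purifying system $R$, let $I_c(\omega)=I(R;B^n)-H(R)$. Define
$$C^{(n)}=\sup I(U;B^n),\qquad Q^{(n)}=\sup I_c(\omega),$$
$$P^{(n)}=\sup\Big[I_c\Big(\sum_up_u\omega^u\Big)-\sum_up_uI_c(\omega^u)\Big].$$
Here $U$ is a classical variable with law $p$ that selects the input state $\omega^u$. The classical, quantum and private capacities are $F=\lim_nF^{(n)}/n=\sup_nF^{(n)}/n$, for $F=C,Q,P$ respectively.

### C. Outputs cannot be compressed

The following standard use of quantum expanders explains why the classical method does not apply.

**Proposition 1.** *There exist $a$ and $\epsilon>0$ with the following property. For every $D$, there is a classical-quantum channel $\mathcal N$ with input dimension $a$ such that no channel $\Phi$ factoring through dimension $D$ satisfies $\|\Phi(\mathcal N(\rho))-\mathcal N(\rho)\|_1\le\epsilon$ for all states $\rho$.*

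*Proof.* By [18], there are $k$ and $g>0$ such that, for arbitrarily large $d$, some unitaries $U_1,\dots,U_k$ on $\mathbb C^d$ satisfy
$$\frac1k\sum_j\operatorname{Re}(U_j\otimes\bar U_j)\le(1-g)1+g\phi,$$
where $\phi$ is the maximally entangled state. Let the outputs of $\mathcal N$ be the $2k+1$ states proportional to $1$, $2+\operatorname{Re}U_j$ and $2+\operatorname{Im}U_j$.

If $\Phi$ is as in the statement, then $\|\Phi(U_j)-U_j\|_1\le10\epsilon d$. Hence $\chi=(\Phi\otimes\mathrm{id})(\phi)$ satisfies
$$\operatorname{Tr}\chi\operatorname{Re}(U_j\otimes\bar U_j)=\tfrac1d\operatorname{Re}\operatorname{Tr}U_j^*\Phi(U_j)\ge1-10\epsilon.$$
For $\epsilon=g/20$, this gives $\operatorname{Tr}\chi\phi\ge1/2$. On the other hand, $\chi$ has Schmidt number at most $D$, so $\operatorname{Tr}\chi\phi\le D/d$. This is impossible for $d>2D$. ∎

## III. Channels and their representation

Let $\sigma=\mathcal N(1/a)$. We restrict the output to the support of $\sigma$, and we define, for every operator $e$ on $A$,
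$$Z(e)=\frac1a\,\sigma^{-1/2}\mathcal N(e)\,\sigma^{-1/2}.$$
The map $Z$ is unital and completely positive, so $\|Z(e)\|\le\|e\|$.

For $k\ge2$, let $\mathbb H_k=\{y\in\mathbb R^k:\sum_jy_j=0\}$, with the measure $dy=dy_1\cdots dy_{k-1}$. For $y\in\mathbb H_k$, we always write $\beta_j=\frac1k+iy_j$.

**Definition 1.** The *Blackwell correlators* of $\mathcal N$ are
$$G_{\mathcal N}(y;e_1,\dots,e_k)=\operatorname{Tr}\big[\sigma^{\beta_1}Z(e_1)\cdots\sigma^{\beta_k}Z(e_k)\big],\qquad k\ge2,\ y\in\mathbb H_k.$$
The *weak-$*$ topology* is the topology of pointwise convergence of all the correlators.

For a DMC, $Z(|x\rangle\langle x|)$ is the diagonal matrix of the posterior probabilities of $x$. The correlators do not depend on $y$ in that case, and they are the moments of the Blackwell measure.

For every state $S>0$, Hölder's inequality gives
$$\big|\operatorname{Tr}[S^{z_1}Y_1\cdots S^{z_k}Y_k]\big|\le\prod_j\|Y_j\|\qquad\text{if }\operatorname{Re}z_j>0\text{ and }\sum_jz_j=1.\tag{2}$$

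**Lemma 1.** *We have:*

- *$|G_{\mathcal N}(y;e_1,\dots,e_k)|\le\prod_j\|e_j\|$.*
- *Every sequence of channels has a subsequence along which all the correlators converge to continuous functions.*
- *$G_{\mathcal K\otimes\mathcal N}(y;f_1\otimes e_1,\dots,f_k\otimes e_k)=G_{\mathcal K}(y;f_1,\dots,f_k)\,G_{\mathcal N}(y;e_1,\dots,e_k)$.*

*Proof.* The first claim is (2). The trace in (2) is holomorphic in $z$ and bounded on the whole tube, so Cauchy's estimates make the correlators equicontinuous in $y$, uniformly in $\mathcal N$. By multilinearity, it is enough to consider matrix units $e_j$. The second claim now follows from the Arzelà–Ascoli theorem and a diagonal argument. For the third claim, both $\sigma$ and $Z$ factorize. ∎

Define
$$\kappa_k(y)=2\pi\prod_{j=1}^k\frac1{2\sin\pi\beta_j}.$$
Since $|\sin\pi\beta_j|^2=\sin^2(\pi/k)+\sinh^2(\pi y_j)$, this function is integrable on $\mathbb H_k$ and never vanishes.

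**Lemma 2.** *Let $S>0$ be a state, let $Y$ be Hermitian with $\|Y\|\le1$, and let $\rho=S^{1/2}(1-Y)S^{1/2}$. Then*
$$D(\rho\|S)-\operatorname{Tr}(\rho-S)=\sum_{k\ge2}\frac{M_k}k,\qquad M_k=\int_{\mathbb H_k}\kappa_k(y)\operatorname{Tr}\big[S^{\beta_1}Y\cdots S^{\beta_k}Y\big]\,dy.$$
*Moreover, $|M_k|\le\|Y\|^k/(k-1)$, and $M_k\ge0$ if $Y\ge0$.*

*Proof.* See Appendix A. ∎

## IV. The information metric

**Definition 2.** The *information distance* between two channels with input $A$ is
$$d_I(\mathcal N,\mathcal N')=\sup_{R,\ \omega_{RA}}|I(R;B)-I(R;B')|.$$
There is no bound on the dimension of $R$.

By data processing, $d_I$ is a pseudometric on equivalence classes. We show in Section VI that it is a metric. For $k\ge2$, let
$$\Delta_k(\mathcal N,\mathcal N')=\sum_{e_1,\dots,e_k}\int_{\mathbb H_k}|\kappa_k(y)|\,\big|(G_{\mathcal N}-G_{\mathcal N'})(y;e_1,\dots,e_k)\big|\,dy,$$
where each $e_j$ runs over the matrix units $|x\rangle\langle x'|$ of $A$.

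**Proposition 2.** *For every $K\ge2$,*
$$d_I(\mathcal N,\mathcal N')\le2a^2\Big(\frac1K+\sum_{k=2}^K\Delta_k(\mathcal N,\mathcal N')\Big).$$

*Proof.* Fix $\omega_{RA}$, and restrict $R$ to the support of $\omega_R$. The operator $V=\omega_R^{-1/2}\omega_{RA}\,\omega_R^{-1/2}$ is positive, and its $a$ diagonal blocks add up to $1_R$. Therefore, $0\le V\le a$. Write
$$1-V/a=\sum_{x,x'}Y_{xx'}\otimes|x\rangle\langle x'|,$$
where $\|Y_{xx'}\|\le1$. Let $S=\omega_R\otimes\sigma$ and $Y=(\mathrm{id}\otimes Z)(1-V/a)$. Then $0\le Y\le1$ and
$$\omega_{RB}/a^2=S^{1/2}(1-Y)S^{1/2}.$$
Lemma 2 gives
$$D(\omega_{RB}\|\omega_R\otimes\sigma)=\log a^2+1-a^2+a^2\sum_{k\ge2}\frac{M_k}k,\qquad0\le M_k\le\frac1{k-1}.\tag{3}$$
Since $S^\beta=\omega_R^\beta\otimes\sigma^\beta$, the trace that defines $M_k$ splits:
$$M_k=\sum_{x_1,x_1',\dots,x_k,x_k'}\int\kappa_k(y)\operatorname{Tr}\Big[\prod_j\omega_R^{\beta_j}Y_{x_jx_j'}\Big]\,G_{\mathcal N}\big(y;|x_1\rangle\langle x_1'|,\dots,|x_k\rangle\langle x_k'|\big)\,dy.$$
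The trace over $R$ does not depend on the channel, and by (2) its modulus is at most one. Hence, when $\mathcal N$ is replaced by $\mathcal N'$, the number $M_k$ changes by at most $\Delta_k$. For both channels, $\sum_{k>K}M_k/k$ lies in $[0,1/K]$. Thus (3) changes by at most $a^2(1/K+\sum_{k\le K}\Delta_k)$.

Finally,
$$I(R;B)=D(\omega_{RB}\|\omega_R\otimes\sigma)-D(\omega_B\|\sigma),$$
and the last term is the case of a trivial reference system. ∎

**Lemma 3.** *For every $n$, every $R$ and every state $\omega_{RA^n}$,*
$$|I(R;B^n)-I(R;B'^n)|\le2n\,d_I(\mathcal N,\mathcal N').$$

*Proof.* Replace $\mathcal N$ by $\mathcal N'$ in one position at a time. If $W$ denotes the outputs in the other positions, then
$$I(R;WB)=I(R;W)+I(RW;B)-I(W;B).$$
The first term does not change. Each of the other two changes by at most $d_I$, because $RW$ and $W$ are allowed as reference systems. ∎

**Theorem 1.** *The space of channels with input dimension $a$ is totally bounded for $d_I$. In particular, for every $\epsilon>0$ there is a finite list of channels with the following property. For every channel $\mathcal N$ with input dimension $a$, some $\mathcal N'$ in the list satisfies*
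$$|I(R;B^n)-I(R;B'^n)|\le n\epsilon$$
*for all $n$, all $R$ and all states $\omega_{RA^n}$.*

*Proof.* Take any sequence of channels. By Lemma 1, it has a subsequence whose correlators converge. By dominated convergence, this subsequence is Cauchy for every $\Delta_k$. Since $K$ is arbitrary in Proposition 2, it is Cauchy for $d_I$. Thus every sequence has a Cauchy subsequence, so the space is totally bounded. Now take a finite $\epsilon/2$-net and apply Lemma 3. ∎

## V. Capacities and auxiliary systems

**Theorem 2.** *Let $F$ be the classical, quantum or private capacity. Then*
$$|F(\mathcal N)-F(\mathcal N')|\le4\,d_I(\mathcal N,\mathcal N').$$
*Moreover, for every $a$ and $\epsilon>0$, there exists $n_0(a,\epsilon)$ such that*
$$0\le F(\mathcal N)-\frac1nF^{(n)}(\mathcal N)\le\epsilon$$
*for all $n\ge n_0(a,\epsilon)$ and all channels $\mathcal N$ with input dimension $a$, whatever their output dimension.*

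*Proof.* By Lemma 3, replacing $\mathcal N$ by $\mathcal N'$ changes $I(U;B^n)$ and every $I_c(\omega)$ by at most $2n\,d_I$. Hence $F^{(n)}/n$ is $4$-Lipschitz for every $n$, and so is its limit $F$.

By Theorem 1, there is a finite $\epsilon/9$-net. Choose $n_0$ such that $F-F^{(n)}/n\le\epsilon/9$ for every channel of the net and every $n\ge n_0$. Since $F-F^{(n)}/n$ is $8$-Lipschitz, it is at most $\epsilon$ everywhere. ∎

Theorem 1 also gives an approximate dimension bound for auxiliary systems. One replacement works for all blocklengths and all ways of processing the source.

**Corollary 1.** *For every $a$ and $\epsilon>0$, there exists $D(a,\epsilon)$ with the following property. For every state $\rho_{XB}$ with $\dim X=a$, there is a state $\rho'_{XB'}$ with $\rho'_X=\rho_X$ and $\dim B'\le D(a,\epsilon)$ such that*
$$|H(Y|B^n)-H(Y|B'^n)|\le n\epsilon$$
*for every $n$ and every channel $X^n\to Y$ applied to $n$ copies.*

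*Proof.* We can write $\rho_{XB}=(\mathrm{id}\otimes\mathcal N)(\psi_{XA})$, where $\psi$ purifies $\rho_X$. Replace $\mathcal N$ by the channel $\mathcal N'$ of Theorem 1, and take $R=Y$. Let $D(a,\epsilon)$ be the largest output dimension in the list. ∎

## VI. The noisiness topology

The noisiness metric of [1] uses no reference system, and in the quantum setting it does not separate equivalence classes. Indeed, transposing all the output states of a classical-quantum channel preserves every guessing probability without reference. If those states span all operators on a qubit, the two channels are not equivalent, because transposition is not completely positive. We therefore allow a reference system.

**Definition 3.** For $m\ge2$, the *noisiness distance with $m$ messages* is
$$d_m(\mathcal N,\mathcal N')=\sup|P_c(\mathcal E,\mathcal N)-P_c(\mathcal E,\mathcal N')|,$$
where the supremum is over all $R$ and all ensembles of $m$ operators on $RA$.

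We need two propositions.

**Proposition 3.** *Let $(\mathcal N_j)$ and $(\mathcal N_j')$ be sequences of channels with input $A$. If $I(R;B_j)-I(R;B_j')\to0$ for every fixed state $\omega_{RA}$, then $G_{\mathcal N_j}-G_{\mathcal N_j'}\to0$ pointwise.*

*Proof.* See Appendix B. ∎

**Proposition 4.** *If all the correlators of $(\mathcal N_j)$ converge, then $P_c(\mathcal E,\mathcal N_j)$ converges for every ensemble $\mathcal E$ on the input system.*

*Proof.* See Appendix C. ∎

**Theorem 3.** *For two sequences of channels with input $A$, the following are equivalent:*

1. *$d_I(\mathcal N_j,\mathcal N_j')\to0$.*
2. *$I(R;B_j)-I(R;B_j')\to0$ for every fixed state $\omega_{RA}$.*
3. *$G_{\mathcal N_j}-G_{\mathcal N_j'}\to0$ pointwise.*
4. *$d_m(\mathcal N_j,\mathcal N_j')\to0$ for every $m\ge2$.*
5. *$d_2(\mathcal N_j,\mathcal N_j')\to0$.*

*Proof.* Clearly, 1 implies 2 and 4 implies 5. Proposition 3 shows that 2 implies 3. Proposition 2 and dominated convergence show that 3 implies 1.

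Assume 3, and suppose that $d_m(\mathcal N_j,\mathcal N_j')>\epsilon$ along a subsequence, as witnessed by ensembles $\mathcal E_j$ on $R_jA$. Let $A'=\mathbb C^m\otimes\mathbb C^a$. Purify the $A$-marginal of the $u$-th operator of $\mathcal E_j$ inside $|u\rangle\otimes\mathbb C^a$. This gives an ensemble $\mathcal F_j$ on $A'A$. Every extension is obtained from a purification by a channel, so $\mathcal E_j=(\mathcal K_j\otimes\mathrm{id})(\mathcal F_j)$ for a channel $\mathcal K_j:A'\to R_j$ that first measures $u$. Therefore,
$$P_c(\mathcal E_j,\mathcal N_j)=P_c(\mathcal F_j,\mathcal K_j\otimes\mathcal N_j),$$
and similarly for $\mathcal N_j'$.

Pass to a subsequence along which $\mathcal F_j\to\mathcal F$ and the correlators of $\mathcal K_j$ and $\mathcal N_j$ converge. By Lemma 1, the sequence that alternates between $\mathcal K_j\otimes\mathcal N_j$ and $\mathcal K_j\otimes\mathcal N_j'$ has convergent correlators. Proposition 4, applied to the input system $A'A$, gives
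$$P_c(\mathcal F,\mathcal K_j\otimes\mathcal N_j)-P_c(\mathcal F,\mathcal K_j\otimes\mathcal N_j')\to0.$$
Since $P_c$ is $1$-Lipschitz in the ensemble for the sum of the trace norms, this is a contradiction. Hence 3 implies 4.

Now assume 5. If $T$ is Hermitian on $RA$ and $\|T\|_1=1$, the ensemble $(T_+,T_-)$ has guessing probability $\frac12+\frac12\|(\mathrm{id}\otimes\mathcal N)(T)\|_1$. Since channels preserve the trace, for every fixed Hermitian $T$ we get
$$\operatorname{Tr}\big((\mathrm{id}\otimes\mathcal N_j)(T)\big)_+-\operatorname{Tr}\big((\mathrm{id}\otimes\mathcal N_j')(T)\big)_+\to0.$$
Apply (1) to $I(R;B)=D(\omega_{RB}\|\omega_R\otimes\omega_B)$. There is a constant $c$ such that $\omega_{RA}\le c\,\omega_R\otimes\omega_A$, so the first term of (1) vanishes for $\gamma\ge c$, for every channel. Both traces in (1) are at most one. Dominated convergence gives 2. ∎

Following [1], we call a topology on equivalence classes *natural* if, for every fixed output dimension, it induces the quotient of the Euclidean topology.

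**Corollary 2.** *The distances $d_I,d_2,d_3,\dots$ are uniformly equivalent metrics on the space of equivalent channels with input $A$. Their completion is compact. They induce the weak-$*$ topology, which is natural and restricts to the noisiness topology of [1] on DMCs.*

*Proof.* Uniform equivalence follows from Theorem 3 and $d_2\le d_m$. If $d_I(\mathcal N,\mathcal N')=0$, Theorem 3 for constant sequences gives $d_m(\mathcal N,\mathcal N')=0$ for all $m$. The randomization criterion then shows that the channels are equivalent. The completion is compact by Theorem 1.

For a fixed output dimension, the Alicki–Fannes inequality [17] shows that $I(R;B)=H(B)-H(B|R)$ is continuous in $\mathcal N$, uniformly in $R$ and $\omega$. The identity map from the quotient topology to the $d_I$-topology is therefore continuous. It goes from a compact space to a Hausdorff space, so it is a homeomorphism.

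For DMCs, the correlators are the moments of the Blackwell measure. By the Stone–Weierstrass theorem, they define its weak-$*$ topology, which is the noisiness topology by [1]. ∎

In particular, two channels that have the same mutual information on every input are degraded from each other.

## VII. Natural topologies on DMC spaces

It was asked in [1] whether every natural topology on $\mathrm{DMC}^{(o)}_{\mathcal X,*}$ is Hausdorff, whether a coarsest one exists, and whether one is coarser than the noisiness topology. Let $|\mathcal X|\ge2$ and $K_n=\mathrm{DMC}^{(o)}_{\mathcal X,[n]}$. By [1], the $K_n$ form a strictly increasing sequence of compact Hausdorff subspaces, and the strong topology $\mathcal T_s$ is the finest natural topology.

Let $\mathcal T_c$ be the topology whose closed sets are the whole space and the compact subsets of the spaces $K_n$.

**Proposition 5.** *A topology $\mathcal T$ is natural if and only if $\mathcal T_c\subset\mathcal T\subset\mathcal T_s$. The topology $\mathcal T_c$ is not Hausdorff, so it is strictly coarser than the noisiness topology.*

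*Proof.* The traces on $K_n$ of the $\mathcal T_c$-closed sets are exactly the closed subsets of $K_n$. Hence $\mathcal T_c$ is natural, and so is every topology between $\mathcal T_c$ and $\mathcal T_s$.

Conversely, let $\mathcal T$ be natural, let $C\subset K_n$ be compact, and let $p\notin C$. Choose $m\ge n$ with $p\in K_m$. There is $U\in\mathcal T$ with $U\cap K_m=K_m\setminus C$. This set contains $p$ and misses $C$. Thus $C$ is $\mathcal T$-closed, and $\mathcal T_c\subset\mathcal T$.

Finally, any two non-empty $\mathcal T_c$-open sets both contain the complement of some $K_n$, so they intersect. ∎

## VIII. Conclusion

Once the input dimension is fixed, finitely many quantum channels account for all multi-letter mutual informations, up to any prescribed error per use. The resulting topology can be described by entropies, by guessing probabilities or by Blackwell correlators. The correlators give compactness, while the information metric controls the capacities.

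Our results are not effective. The proof does not control the output dimensions of the channels in the list, so it gives no explicit value for $D(a,\epsilon)$ or $n_0(a,\epsilon)$. In particular, it does not yield an algorithm for the capacities or for the squashed entanglement.

## Appendix A. Proof of Lemma 2

For $u>0$, let $P_u=S(S+u)^{-1}$ and $Y_u=P_u^{1/2}YP_u^{1/2}$. Then $\|Y_u\|<1$, and
$$\det(1-Y_u)=\frac{\det(\rho+u)}{\det(S+u)},\qquad-\operatorname{Tr}Y_u=\operatorname{Tr}(\rho-S)(S+u)^{-1}.$$
Integrating eigenvalue by eigenvalue, we get as $L\to\infty$
$$\int_0^L\log\det(1-Y_u)\,du=\operatorname{Tr}S\log S-\operatorname{Tr}\rho\log\rho+(1+\log L)\operatorname{Tr}(\rho-S)+o(1),$$
$$-\int_0^L\operatorname{Tr}Y_u\,du=\operatorname{Tr}(\rho-S)(\log L-\log S)+o(1).$$
Subtracting the first identity from the second and expanding the logarithm, we obtain
$$D(\rho\|S)-\operatorname{Tr}(\rho-S)=\int_0^\infty\sum_{k\ge2}\frac1k\operatorname{Tr}Y_u^k\,du.$$

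By Hölder's inequality, $|\operatorname{Tr}Y_u^k|\le\|Y\|^k\operatorname{Tr}P_u^k$. Moreover, $\int_0^\infty\operatorname{Tr}P_u^k\,du=1/(k-1)$ because $\operatorname{Tr}S=1$. We may therefore integrate term by term. The numbers
$$M_k=\int_0^\infty\operatorname{Tr}Y_u^k\,du=\int_0^\infty\operatorname{Tr}(P_uY)^k\,du$$
satisfy the stated bound, and they are non-negative if $Y\ge0$.

Expanding the last trace in an eigenbasis of $S$, it remains to prove that
$$\int_0^\infty\prod_{j=1}^k\frac{x_j}{x_j+u}\,du=\int_{\mathbb H_k}\kappa_k(y)\prod_{j=1}^kx_j^{\beta_j}\,dy\qquad(x_j>0).\tag{4}$$
Let $f(v)=e^{v/k}/(1+e^v)$. With $u=e^v$, the left-hand side is $\int\prod_jx_j^{1/k}f(v-\log x_j)\,dv$. Euler's integral gives
$$\int f(v)e^{itv}\,dv=\frac{\pi}{\sin\pi(1/k+it)},$$
so Fourier inversion gives
$$f(v-\log x)=\int\frac{x^{it}e^{-itv}}{2\sin\pi(1/k+it)}\,dt.$$
These are Schwartz functions. Integrating their product over $v$ restricts the $k$ frequencies to $\mathbb H_k$ and contributes a factor $2\pi$. This proves (4). ∎

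## Appendix B. Proof of Proposition 3

Fix $k\ge2$ and operators $e_1,\dots,e_k$ on $A$. Let $R=\mathbb C^k$, and let $\tau=\operatorname{diag}(\tau_1,\dots,\tau_k)>0$ be a state. For complex numbers $w_l$ of modulus one, define
$$E=\sum_{l=1}^kw_l\,|l\rangle\langle l+1|\otimes e_l,\qquad T=E+E^*,$$
where the indices are taken modulo $k$. The diagonal blocks of $T$ vanish. Hence, for small real $t$,
$$\omega_{RA}=\tfrac1a\,\tau^{1/2}(1-tT)\,\tau^{1/2}$$
is a state with $\omega_A=1/a$. For every channel, we have
$$\omega_{RB}=S^{1/2}(1-tY)S^{1/2},\qquad S=\tau\otimes\sigma,\qquad Y=(\mathrm{id}\otimes Z)(T).$$
Lemma 2 gives
$$I(R;B)+D(\omega_R\|\tau)=D(\omega_{RB}\|S)=\sum_{r\ge2}\frac{t^r}rM_r(w),\qquad|M_r(w)|\le\|T\|^r.$$
The term $D(\omega_R\|\tau)$ does not depend on the channel. Therefore, the differences between these power series for $\mathcal N_j$ and $\mathcal N_j'$ tend to zero on a real interval, and they are uniformly bounded on a complex disc. By Vitali's theorem, the differences of their coefficients $M_k(w)$ tend to zero.

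Now $M_k(w)$ is a homogeneous polynomial of degree $k$ in the $w_l$ and $\bar w_l$. Multiplying it by $\bar w_1\cdots\bar w_k$ and averaging over the phases extracts the coefficient of $w_1\cdots w_k$. This coefficient comes from the $k$ closed walks that go once around the cycle. By the cyclic symmetry of $\kappa_k$, it equals
$$k\int_{\mathbb H_k}\kappa_k(y)\prod_l\tau_l^{\beta_l}\,G_{\mathcal N}(y;e_1,\dots,e_k)\,dy.$$

Let $\Gamma$ be any subsequential limit of $(G_{\mathcal N_j}-G_{\mathcal N_j'})(\cdot\,;e_1,\dots,e_k)$. It is bounded and continuous by Lemma 1. Dominated convergence gives
$$\int_{\mathbb H_k}\kappa_k(y)\,\Gamma(y)\exp\Big(i\sum_{l<k}y_l\log\frac{\tau_l}{\tau_k}\Big)dy=0.$$
As $\tau$ varies, the vector $(\log(\tau_l/\tau_k))_{l<k}$ covers $\mathbb R^{k-1}$. So the Fourier transform of $\kappa_k\Gamma$ vanishes. Since $\kappa_k$ has no zeros, $\Gamma=0$. By Lemma 1, the whole sequence converges to zero. ∎

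## Appendix C. Proof of Proposition 4

For a Hermitian operator $e$, define
$$\hat Z(e)=\int_{\mathbb R}\operatorname{sech}(\pi s)\,\sigma^{is}Z(e)\sigma^{-is}\,ds.$$
We have $\|\hat Z(e)\|\le\|e\|$, and $t\mapsto\sigma^{it}\hat Z(e)\sigma^{-it}$ is Lipschitz with constant $2\|e\|$. Since $\int\operatorname{sech}(\pi s)e^{is\nu}ds=\operatorname{sech}(\nu/2)$, a computation in an eigenbasis of $\sigma$ gives
$$\tfrac12\big(\sigma\hat Z(e)+\hat Z(e)\sigma\big)=\mathcal N(e)/a.$$
Therefore, for every Hermitian $M$,
$$\operatorname{Tr}M\mathcal N(e)=a\operatorname{Re}\operatorname{Tr}\sigma M\hat Z(e).\tag{5}$$

For $|\theta|<1/2$, shifting the contour gives
$$\hat Z(e)=\int\operatorname{sech}\big(\pi(s+i\theta)\big)\,\sigma^{is-\theta}Z(e)\,\sigma^{\theta-is}\,ds.$$
For $k\ge2$, use this with $\theta_l=(k+1-2l)/(2k)$. We obtain
$$\operatorname{Tr}\Big[\sigma\prod_{l=1}^k\sigma^{it_l}\hat Z(e_l)\sigma^{-it_l}\Big]=\int_{\mathbb R^k}\prod_l\operatorname{sech}\big(\pi(s_l-t_l+i\theta_l)\big)\,G_{\mathcal N}(y;e_1,\dots,e_k)\,ds,\tag{6}$$
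where $y_l=s_l-s_{l-1}$ and $s_0=s_k$. For $k=1$, the left-hand side is $\operatorname{Tr}e_1/a$. Hence all these moments converge along $(\mathcal N_j)$.

Let $\mathfrak A$ be the unital C\*-algebra of bounded matrix sequences that is generated by the sequences $(\sigma_j^{it}\hat Z_j(e)\sigma_j^{-it})_j$. By the Lipschitz bound, $\mathfrak A$ is separable, and $\alpha_t(b)=(\sigma_j^{it}b_j\sigma_j^{-it})_j$ is a point-norm continuous flow on it. The states $\varphi_j(b)=\operatorname{Tr}\sigma_jb_j$ satisfy the KMS condition for $\alpha$. By (6), they converge weakly-$*$ to a state $\varphi$.

We use the following standard facts [19, Sections 2.5 and 5.3]. The limit $\varphi$ satisfies the same KMS condition. In its GNS representation $(\pi,\Omega)$, the vector $\Omega$ is separating for $\mathcal M=\pi(\mathfrak A)''$. Its modular operator $\Delta$ and modular conjugation $J$ satisfy
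$$\Delta^{it}\pi(b)\Omega=\pi(\alpha_t(b))\Omega,\qquad J\mathcal MJ=\mathcal M'.$$

Let $\mathcal E=(\omega^u)_{u\le m}$ and $z_u=(\hat Z_j(\omega^u))_j\in\mathfrak A$. We show that $P_c(\mathcal E,\mathcal N_j)$ converges to
$$P_\infty=\sup_{(M_u)}\ a\sum_u\operatorname{Re}\langle\Omega,M_u\pi(z_u)\Omega\rangle,$$
where the supremum is over POVMs in $\mathcal M$.

*The lower bound.* Fix a POVM $(M_u)$ in $\mathcal M$. The column $(M_u^{1/2})_u$ is a contraction. Apply Kaplansky's density theorem to $m\times m$ matrices, and lift contractions from $\pi(\mathfrak A)$ to $\mathfrak A$. This gives elements $c_u\in\mathfrak A$ with $\sum_uc_u^*c_u\le1$ such that $\pi(c_u)$ approximates $M_u^{1/2}$ strongly.

The $j$-th coordinates of the $c_u^*c_u$ can be completed to a POVM, and this does not decrease the probability of success. By (5),
$$\liminf_jP_c(\mathcal E,\mathcal N_j)\ge a\sum_u\operatorname{Re}\varphi(c_u^*c_uz_u).$$
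It follows that $\liminf_jP_c(\mathcal E,\mathcal N_j)\ge P_\infty$.

*The upper bound.* Let $(M_u^{(j)})_u$ be an optimal POVM for $\mathcal N_j$. The functionals
$$\psi_u^{(j)}(b)=\operatorname{Tr}\big[\sigma_j^{1/2}M_u^{(j)}\sigma_j^{1/2}b_j\big]$$
are positive, and they add up to $\varphi_j$. Pass to a subsequence that realizes the upper limit of $P_c(\mathcal E,\mathcal N_j)$ and along which $\psi_u^{(j)}\to\psi_u$ weakly-$*$. Since $\sum_u\psi_u=\varphi$, there is a POVM $(M_u')$ in $\mathcal M'$ such that $\psi_u(b)=\langle M_u'\Omega,\pi(b)\Omega\rangle$. The operators $M_u=JM_u'J$ form a POVM in $\mathcal M$, and $M_u'\Omega=\Delta^{1/2}M_u\Omega$.

If $b$ is entire for $\alpha$, then
$$\operatorname{Tr}\sigma_jM_u^{(j)}b_j=\psi_u^{(j)}(\alpha_{i/2}(b))\longrightarrow\langle\Delta^{1/2}M_u\Omega,\Delta^{-1/2}\pi(b)\Omega\rangle=\langle\Omega,M_u\pi(b)\Omega\rangle.$$
Entire elements are norm dense, and the first and last expressions are bounded by $\|b\|$. So the convergence also holds for $b=z_u$. By (5), $\limsup_jP_c(\mathcal E,\mathcal N_j)\le P_\infty$. ∎
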